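\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\free}{\mathsf{free}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\org}{\mathrm{org}^+}
\newcommand{\mc}{\mathsf{MC}}
\newcommand{\fpt}{\mathsf{FPT}}
\newcommand{\wone}{\mathsf{W[1]}}
\newcommand{\cowone}{\mathsf{co}\textup{-}\mathsf{W[1]}}
\newcommand{\clique}{\mathsf{CLIQUE}}
\newcommand{\coclique}{\mathsf{co}\textup{-}\mathsf{CLIQUE}}
\newcommand{\case}[1]{\mathsf{case}\textup{-}#1}
\newcommand{\param}[1]{\mathsf{param}\textup{-}#1}
\newcommand{\relb}{\mathbf{B}}

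\title{A Direct Proof of the Dichotomy for\\
Graph-Like First-Order Query Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen proved that model checking on a graph-like set of first-order
sentences of bounded arity is fixed-parameter tractable if the set has
bounded thickness, and is hard for $\wone$ or $\cowone$ otherwise. We give
a short, self-contained proof of this theorem. Hardness comes from one
explicit reduction from the clique problem, together with its dual. The
reduction rests on two observations. In the normal form that underlies
thickness, a universal subformula can express any short conjunction of
clauses about its free variables. Moreover, thickness is bounded in terms
of the treewidth of graphs that each involve only one type of quantifier.
The proof needs no accordion reductions, no multi-sorted logic, and no
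earlier classification of conjunctive queries.
\end{abstract}

\section{Introduction}

First-order model checking asks whether a finite structure satisfies a
first-order sentence. In database terms this is query evaluation, and it is
PSPACE-complete. Since queries tend to be much smaller than databases, one
takes the sentence as a parameter and asks for which sets of sentences the
problem is fixed-parameter tractable.

For bounded arity, the answer is known for conjunctive
queries~\cite{GSS,Grohe}, for existential positive queries~\cite{ChenEP},
and for quantified conjunctive queries specified by their
graphs~\cite{ChenDalmau}. Adler and Weyer~\cite{AdlerWeyer} gave a
sufficient condition for full first-order logic. Chen~\cite{Chen} then
classified the \emph{graph-like} sets of first-order sentences, which are
the sets closed under some standard rewriting rules and under changing
relation symbols. The dividing line is boundedness of a measure called
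\emph{thickness}. Later work uses related measures to minimize the width of
formulas~\cite{ChenMengel,CMT}, but we know of no other proof of the
classification.

The difficult half of the classification is hardness. Chen's
proof\footnote{We follow the definitions of the arXiv version
of~\cite{Chen}, and our comparisons refer to that version.} composes three
reductions and passes through multi-sorted logic. The last reduction closes
the set of sentences under three operations on innermost subformulas. As
these operations are iterated an unbounded number of times, a theory of
\emph{accordion reductions} is developed to control the running time. A
case analysis follows. Either some subformulas have many free variables,
which leads to further cases, or their quantified variables have large
treewidth, and the theorem of Grohe, Schwentick and Segoufin~\cite{GSS} is
invoked.

\medskip\noindent{\bf Our approach.}
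Once a sentence is in Chen's normal form, we leave it unchanged and write
down a structure for it. Two short lemmas make this possible.

The first (Lemma~\ref{lemma:define}) says that a subformula beginning with
$\forall$ can express any short conjunction of clauses, and one beginning
with $\exists$ any short disjunction of terms, however many alternations
lie inside. The quantified variable names a clause or a term. What remains
to be checked is then short \emph{both} as a conjunction of clauses and as
a disjunction of terms, so it can be passed down to subformulas of either
type. This induction, on a single fixed universe, replaces accordion
reductions and sorts.

The second (Lemma~\ref{lemma:width}) replaces the case analysis. To a block
of existential quantifiers we attach a graph that omits the universal
variables but keeps the existential ones, \emph{including those quantified
outside the block}; universal blocks are treated dually. If thickness is
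large, one of these graphs has large treewidth. The first lemma lets us put
binary constraints on the edges of that graph, and a standard encoding of
the clique problem finishes the proof.

Several ingredients come from earlier work. The normal form is Chen's, as
are the devices of making all relation symbols distinct and of switching
off subformulas by empty or full relations. The tractable half is
essentially his argument, phrased as dynamic programming~\cite{Freuder}.
Letting a quantified variable name a witness is the idea of the gadget in
his accordion reduction, and it occurs for star-shaped queries
in~\cite{ChenDalmau,DurandMengel}. Our encoding of cliques is a variant of
those in~\cite{GSS,Marx}. What is new is the invariant of the first lemma
and the use of the graphs of the second.

\medskip\noindent{\bf Parameterized complexity.}
Chen states his theorem for \emph{case problems}, so that no computability
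assumption on the set of sentences is needed. We prove it in that form,
using only the definitions of his framework. Apart from basic facts on tree
decompositions, we rely on the $\wone$-hardness of the clique
problem~\cite{DF} and on the Excluded Grid Theorem~\cite{RS5}, which also
underlies~\cite{GSS}. Even the latter can be avoided, as
Appendix~\ref{app:crossing} shows.

\section{Preliminaries}

We write $[n]$ for $\{1,\ldots,n\}$.

\subsection{First-order logic}

Formulas are relational and have no built-in equality. Structures are
finite and nonempty, and are given by listing their elements and tuples.
The set of free variables of $\phi$ is $\free(\phi)$, and the \emph{arity}
of $\phi$ is the largest arity of its symbols. A \emph{literal} is an atom
preceded by zero or more negation signs.\footnote{We allow several signs
because the rules below do not cancel double negations. Negation signs on
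atoms have no effect on thickness.} A \emph{positive combination} of
formulas is built from them using $\wedge$ and $\vee$. A formula is
\emph{symbol-loose} if no relation symbol occurs in it twice.

The \emph{dual} of a formula or rule results from exchanging $\wedge$ with
$\vee$ and $\exists$ with $\forall$. By \emph{the rules} we mean the
following equivalences and their duals.
\begin{itemize}
\item[$(\alpha)$] $\wedge$ is associative and commutative.
\item[$(\beta)$] $\exists x \bigvee_i \phi_i \equiv
  \bigvee_i \exists x\,\phi_i$.
\item[$(\gamma)$] $\exists x(\phi\wedge\psi) \equiv
  (\exists x\,\phi)\wedge\psi$ and $\exists x\,\psi\equiv\psi$,
  provided that $x\notin\free(\psi)$.
\item[$(\delta)$] $\phi\wedge(\psi\vee\psi') \equiv
  (\phi\wedge\psi)\vee(\phi\wedge\psi')$.
\item[$(\epsilon)$] $\neg\exists x\,\phi\equiv\forall x\,\neg\phi$ and
  $\neg(\phi\wedge\psi)\equiv\neg\phi\vee\neg\psi$.
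\end{itemize}

\begin{definition}
A set of sentences is \emph{graph-like} if it is closed under applying the
rules to subformulas, and under replacing individual occurrences of
relation symbols by arbitrary symbols of the same arity.
\end{definition}

\subsection{Graphs and hypergraphs}

Graphs are finite and simple. A \emph{tree decomposition} of a graph or
hypergraph $H$ is a tree of vertex sets, called \emph{bags}, such that each
edge lies in a bag and the bags containing any given vertex form a nonempty
subtree. The \emph{treewidth} $\tw(H)$ is the minimum, over tree
decompositions, of the largest bag size minus one. Every clique of a graph
lies in a bag.

A \emph{$k$-crossing} in a graph is a sequence $S_1,\ldots,S_k$ of nonempty
connected vertex sets such that any two intersect and no vertex lies in
three.

\begin{prop}\label{prop:crossing}
For each $k$, every graph of sufficiently large treewidth has a
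$k$-crossing.
\end{prop}

\begin{proof}
By the Excluded Grid Theorem~\cite{RS5}, every graph of sufficiently large
treewidth has the $k\times k$ grid as a minor. Let $S_i$ be the union of
the branch sets in row $i$ and column $i$.
\end{proof}

\section{Case complexity}

We use the standard notions of parameterized complexity~\cite{FG} and the
following definitions from~\cite{Chen}. A \emph{case problem} $L[S]$ is
given by a set $L$ of pairs of strings and a set $S$ of strings. The
parameterized problem $\param{L[S]}$ asks, on input $(s,y)$ with parameter
$s$, whether $s\in S$ and $(s,y)\in L$.

\begin{definition}
A \emph{slice reduction} from $L[S]$ to $L'[S']$ consists of a computably
enumerable set $U$ of pairs of strings and a map $r(s,s',y)$, defined for
all $(s,s')\in U$ and all strings $y$, such that:
\begin{itemize}
\item $r$ is computable in time $f(s,s')\,p(|y|)$, with $f$ computable and
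  $p$ a polynomial;
\item \emph{(coverage)} each $s\in S$ has some $s'\in S'$ with
  $(s,s')\in U$;
\item \emph{(correctness)} if $(s,s')\in U$, then
  $(s,y)\in L \Leftrightarrow (s',r(s,s',y))\in L'$ for all $y$.
\end{itemize}
\end{definition}

Let $C$ be a parameterized class. A case problem is \emph{in $\case{C}$} if
it slice reduces to some $L[S]$ with $S$ computable and
$\param{L[S]}\in C$. It is \emph{$\case{C}$-hard} if some $L[S]$, with $S$
computable and $\param{L[S]}$ hard for $C$, slice reduces to it.

In the case problem $\case{\clique}$, the set $L$ consists of the pairs
$(k,\Gamma)$ such that the graph $\Gamma$ has a $k$-clique, and $S$
contains all strings. Complementing $L$ gives $\case{\coclique}$. (We use
encodings under which every string can be read as a positive integer and as
a graph.) The associated parameterized problems are hard for $\wone$ and
$\cowone$, respectively~\cite{DF}.

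\section{Thickness}

Thickness is defined by way of a normal form.

\begin{definition}
Every literal is an \emph{organized} formula. If $\psi_1,\ldots,\psi_s$ are
organized, $s\geq1$, and the variable $v$ is free in \emph{every} $\psi_i$,
then $\exists v\bigwedge_i\psi_i$ and $\forall v\bigvee_i\psi_i$ are
organized. A \emph{normal sentence} is a positive combination of organized
sentences.
\end{definition}

\begin{prop}
There is an algorithm that transforms any sentence into a normal sentence
by applying the rules.
\end{prop}

\begin{proof}
Push negations down to the atoms by $(\epsilon)$, and then treat the
quantifiers from the inside out. Consider $\exists x\,\rho$, where $\rho$
is already a positive combination of organized formulas. By $(\alpha)$ and
$(\delta)$, write $\rho$ as a disjunction of conjunctions of organized
formulas. Move $\exists x$ onto the disjuncts by $(\beta)$. In each
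disjunct, use $(\alpha)$ and $(\gamma)$ to restrict $\exists x$ to the
conjuncts in which $x$ is free, or to delete it if there are none.
Universal quantifiers are treated dually.
\end{proof}

Fix such an algorithm and denote its output on $\phi$ by $\org(\phi)$. Our
proofs hold for every choice, and in particular for the algorithm
of~\cite{Chen}.

When analyzing a normal sentence $\theta$, we tacitly work with a copy in
which variables have been renamed so that none is quantified twice. The
copy has the same models as $\theta$. Each variable now has a \emph{type},
existential or universal, and so does each subformula that begins with a
quantifier.

Let $\psi=\exists v\bigwedge_i\psi_i$ be an organized subformula of
$\theta$. Its \emph{parts} are those $\psi_i$ that do not begin with
$\exists$, together with (recursively) the parts of those that do. The set
$X(\psi)$ consists of $v$ and the members of $X(\psi_i)$ for the latter
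$\psi_i$. For universal $\psi$ the definitions are dual. Thus each part of
$\psi$ is a literal or has the type opposite to that of $\psi$. Pulling
quantifiers to the front gives
\begin{equation}\label{eq:layer}
\psi\equiv\exists X(\psi)\bigwedge_{\chi}\chi
\qquad\text{or}\qquad
\psi\equiv\forall X(\psi)\bigvee_{\chi}\chi
\end{equation}
according to the type of $\psi$, where $\chi$ ranges over the parts of
$\psi$.

\begin{definition}
The \emph{layers} of a normal sentence are its outermost subformulas that
begin with a quantifier and, recursively, the parts of layers that are not
literals. For a layer $\psi$, let $H(\psi)$ be the hypergraph on
$\free(\psi)\cup X(\psi)$ whose edges are $\free(\psi)$ and the sets
$\free(\chi)$, for the parts $\chi$ of $\psi$. The \emph{thickness} of a
sentence $\phi$ is
\[
\thick(\phi)=\max\{\,1+\tw(H(\psi)) : \psi\text{ is a layer of }
\org(\phi)\,\},
\]
or $0$ if there are no layers.
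\end{definition}

\begin{remark}
This is the thickness of~\cite{Chen}. The layered form used there results
from rewriting each layer by~\eqref{eq:layer}, and $1+\tw(H(\psi))$ is what
is there called local thickness. The maximum in~\cite{Chen} also includes
$|\free(\lambda)|$ for each literal $\lambda$. This makes no difference, as
$\free(\lambda)$ is either empty or an edge of some $H(\psi)$.
\end{remark}

\section{Graph-like queries}

Let $\mc$ be the set of pairs $(\phi,\relb)$ such that the structure
$\relb$ satisfies the sentence $\phi$.

\begin{theorem}[Main theorem; Chen~\cite{Chen}]\label{thm:main}
For every graph-like set $\Phi$ of sentences of bounded arity, the
following hold.
\begin{enumerate}
\item If thickness is bounded on $\Phi$, then $\mc[\Phi]$ is in
  $\case{\fpt}$.
\item If thickness is unbounded on $\Phi$, then $\mc[\Phi]$ is
  $\case{\wone}$-hard or $\case{\cowone}$-hard.
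\end{enumerate}
\end{theorem}

\begin{proof}
The second statement follows from Theorem~\ref{thm:hardness} below. For the
first, let $t$ bound both thickness and arity on $\Phi$, and let
$S\supseteq\Phi$ be the computable set of all sentences obeying these
bounds. The pairs $(\phi,\phi)$ with $\phi\in S$ and the map
$r(\phi,\phi,y)=y$ form a slice reduction from $\mc[\Phi]$ to $\mc[S]$. So
it suffices to show that $\param{\mc[S]}\in\fpt$.

Given $(\phi,\relb)$, check that $\phi\in S$. Then compute the satisfying
assignments of each layer $\psi$ of $\org(\phi)$, innermost first, as
follows. Suppose that $\psi$ is existential. Find a tree decomposition of
$H(\psi)$ with bags of size at most $t$, and root it at a bag containing
$\free(\psi)$. Working up from the leaves, retain an assignment to a bag if
it satisfies all parts whose free variables lie in the bag and, for each
child bag, it agrees with some assignment retained there. The assignments
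retained at the root are those that extend to satisfy all parts.
By~\eqref{eq:layer}, their restrictions to $\free(\psi)$ are the satisfying
assignments of $\psi$. If $\psi$ is universal, do the same with the negated
parts and complement the result.

Each table has at most $|B|^t$ rows, where $B$ is the universe of $\relb$.
The truth values of the outermost layers and of any nullary atoms determine
that of $\phi$.
\end{proof}

\begin{corollary}[\cite{Chen}]
Assume $\fpt\neq\wone$. If $\Phi$ is computable, graph-like and of bounded
arity, then $\param{\mc[\Phi]}\in\fpt$ exactly when thickness is bounded on
$\Phi$.
\end{corollary}

\begin{proof}
If thickness is bounded, test membership in $\Phi$ and run the algorithm
above. Otherwise take $(U,r)$ from Theorem~\ref{thm:hardness}. Given
$(k,\Gamma)$, search for $\theta\in\Phi$ with $(k,\theta)\in U$. Evaluating
$\theta$ on $r(k,\theta,\Gamma)$ then decides whether $\Gamma$ has a
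$k$-clique.
\end{proof}

\section{Definable conditions}

This section shows what an organized formula can express when its relations
may be chosen freely.

Fix a universe $B=[b]$. A \emph{test} is a statement $u\in A$, where $u$ is
a variable and $A\subseteq B$. In particular, $u=c$ and $u\neq c$ are tests
for each $c\in B$. A \emph{term} is a conjunction, and a \emph{clause} is a
disjunction, of zero or more tests on distinct variables. A
\emph{condition} is a disjunction of terms or a conjunction of clauses, and
its \emph{length} is the number of these terms or clauses.

A condition \emph{suits} an organized formula $\psi$ if it tests only
variables in $\free(\psi)$, is a disjunction of terms in case $\psi$ begins
with $\exists$, and is a conjunction of clauses in case $\psi$ begins with
$\forall$. For a literal, both forms are allowed.

\begin{lemma}\label{lemma:define}
Let $m,N\geq1$. Let $\psi$ be a symbol-loose organized formula with at most
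$m$ variables and quantifier depth at most $d$, and let $P$ be a condition
of length at most $N$ that suits $\psi$. If $Nm^d\leq b$, then the symbols
of $\psi$ can be interpreted over $B$ so that $\psi$ is equivalent to $P$.
For bounded arity, this takes time polynomial in $|\psi|+b$.
\end{lemma}

\begin{proof}
We use induction on $\psi$. If $\psi$ is a literal with atom
$R(u_1,\ldots,u_j)$, let $R$ consist of the tuples
$(g(u_1),\ldots,g(u_j))$ for the assignments $g:\free(\psi)\to B$ that
satisfy $P$. If the number of negation signs is odd, use the assignments
that violate $P$ instead.

Now let $\psi=\exists v\bigwedge_i\psi_i$ and
$P=T_1\vee\cdots\vee T_\ell$, where $\ell\leq N\leq b$. We use $v$ to name
a true term. Let $T_{c,i}$ consist of the tests of $T_c$ on variables in
$\free(\psi_i)$, and put
\[
P_i \;=\; \bigvee_{c\in[\ell]}\bigl(v=c\,\wedge\,T_{c,i}\bigr)
\;\equiv\;
(v\in[\ell])\;\wedge
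\bigwedge_{c\in[\ell]}\ \bigwedge_{\tau\text{ a test of }T_{c,i}}
\bigl(v\neq c\,\vee\,\tau\bigr).
\]
The first form has at most $N$ terms, and the second has at most
$1+N(m-1)\leq Nm$ clauses. Both test only variables in $\free(\psi_i)$,
because $v$ is free in $\psi_i$. So one of the two forms suits $\psi_i$. By
induction, with $Nm$ and $d-1$ in place of $N$ and $d$, we can make
$\psi_i$ equivalent to $P_i$. We can do so for all $i$ at once, since the
$\psi_i$ share no symbols. Every test of $T_c$ occurs in some $T_{c,i}$,
and hence
\[
\psi\;\equiv\;\exists v\bigwedge_i P_i
\;\equiv\;\exists v\bigvee_{c\in[\ell]}(v=c\wedge T_c)\;\equiv\;P.
\]
The universal case is dual: exchange $\wedge$ with $\vee$, $\exists$ with
$\forall$, and terms with clauses, and negate the tests on $v$.

The recursion visits each subformula at most once, always with a condition
of length at most $b$. At a literal of arity $j$ it examines at most $b^j$
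assignments. This gives the time bound.
\end{proof}

\section{Hardness}

It remains to prove the following.

\begin{theorem}\label{thm:hardness}
If a graph-like set $\Phi$ of sentences has bounded arity and unbounded
thickness, then there is a slice reduction to $\mc[\Phi]$ from
$\case{\clique}$ or from $\case{\coclique}$.
\end{theorem}

We attach a graph $G(\psi)$ to each layer $\psi$ of a normal sentence. Its
vertices are the variables that \emph{have the same type as $\psi$} and are
free in some part of $\psi$. Two of them are adjacent if they are free in a
common part. We first show that large thickness forces some $G(\psi)$ to
have large treewidth, and then that a $k$-crossing in $G(\psi)$ lets the
sentence detect $k$-cliques.

\begin{example}
The sentence
$\forall y_1\cdots\forall y_k\exists x\bigwedge_{i=1}^k E_i(y_i,x)$ has two
layers. The graph of the inner layer is the single vertex $x$. The graph of
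the outer layer is complete on $y_1,\ldots,y_k$, although no atom contains
two of these variables.
\end{example}

\begin{lemma}\label{lemma:width}
If $\tw(G(\psi))<w$ for every layer $\psi$ of a normal sentence, then
$\tw(H(\psi))<3w$ for every layer $\psi$ of that sentence.
\end{lemma}

\begin{proof}
An outermost layer has no free variables. Any other layer $\psi$ is a part
of a layer $\psi'$ of the opposite type, and the free variables of $\psi$
having that type form a clique in $G(\psi')$. Thus every layer has at most
$w$ free variables of the type opposite to its own. The remaining free
variables of $\psi$ do not lie in $X(\psi')$, so they are free in $\psi'$,
and their type is opposite to that of $\psi'$. Hence there are at most $w$
of these too, and $|\free(\psi)|\leq2w$ for every layer $\psi$.

Each edge of $H(\psi)$ is the union of a (possibly empty) clique of
$G(\psi)$ and a subset of $\free(\psi)$. So adding $\free(\psi)$ to every
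bag of an optimal tree decomposition of $G(\psi)$ gives a tree
decomposition of $H(\psi)$, with bags of size at most $3w$.
\end{proof}

\begin{lemma}\label{lemma:reduction}
Fix $a\geq1$. Suppose we are given a symbol-loose normal sentence $\theta$
of arity at most $a$, a layer $\psi$ of $\theta$, a $k$-crossing
$S_1,\ldots,S_k$ in $G(\psi)$, and a graph $\Gamma$. Then we can construct
a structure $\relb$ such that:
\begin{itemize}
\item for existential $\psi$, we have $\relb\models\theta$ if and only if
  $\Gamma$ has a $k$-clique;
\item for universal $\psi$, we have $\relb\models\theta$ if and only if
  $\Gamma$ has no $k$-clique.
\end{itemize}
The time needed is a computable function of $\theta$ times a fixed
polynomial in the size of $\Gamma$.
\end{lemma}

\begin{proof}
It suffices to treat existential $\psi$. Indeed, the dual sentence
$\theta^*$ is normal, and its layers have the same graphs as those of
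$\theta$ but the opposite types. By De Morgan's laws, a structure satisfies
$\theta^*$ exactly when the structure with all relations complemented does
not satisfy $\theta$. Complementing takes polynomial time, as $a$ is fixed.

Let $m$ be the number of variables of $\theta$ after renaming, let
$n=|V(\Gamma)|+1$, and take the universe $B=[m^{m+2}n^2]$.

\emph{Encoding the clique.}
For a vertex $u$ of $G(\psi)$, let $I(u)=\{i : u\in S_i\}$. Let $D_u$ be
the set of maps $I(u)\to V(\Gamma)$ that send distinct indices to adjacent
vertices. Since $|I(u)|\leq2$, we have $|D_u|\leq n^2$, and by numbering
its elements we regard $D_u$ as a subset of $B$. For each part $\chi$ of
$\psi$, let $P_\chi$ be the conjunction of the following clauses:
\begin{itemize}
\item $u\in D_u$, for each existential $u\in\free(\chi)$;
\item $u\neq p\ \vee\ u'\in\{p'\in D_{u'} : p'\text{ agrees with }p
  \text{ on }I(u)\cap I(u')\}$, for all distinct existential
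  $u,u'\in\free(\chi)$ and all $p\in D_u$.
\end{itemize}
Together, the $P_\chi$ say that each vertex $u$ of $G(\psi)$ receives a map
in $D_u$, and that the maps at adjacent vertices agree wherever both are
defined.

This is possible if and only if $\Gamma$ has a $k$-clique. Given a clique
$z_1,\ldots,z_k$, assign to $u$ the map $i\mapsto z_i$ on $I(u)$.
Conversely, take an assignment satisfying all $P_\chi$. Since $S_i$ is
connected, the maps at its vertices all send $i$ to the same vertex $z_i$.
For $i\neq j$, the map at a vertex of $S_i\cap S_j$ shows that $z_i$ and
$z_j$ are adjacent.

\emph{The symbols inside $\psi$.}
Each part $\chi$ is a literal or begins with $\forall$, so $P_\chi$ suits
$\chi$. The length of $P_\chi$ is at most $m+m(m-1)n^2\leq m^2n^2$, and
$\chi$ has quantifier depth at most $m$. By Lemma~\ref{lemma:define}, we
can interpret the symbols of each $\chi$ so that it is equivalent to
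$P_\chi$.

\emph{The symbols outside $\psi$.}
Follow the path from the root of $\theta$ to $\psi$. At each $\wedge$ on
the path, make all literals of the operand off the path identically true.
At each $\vee$, make them identically false. This is done with empty and
full relations, and causes no conflict because $\theta$ is symbol-loose.
Negation occurs only in literals, so each such operand is then itself
identically true or false, respectively, and can be deleted.

By~\eqref{eq:layer}, in the resulting structure $\relb$ the sentence
$\theta$ is equivalent to a quantifier prefix followed by
$\bigwedge_\chi P_\chi$. The $P_\chi$ mention only existential variables,
so the universal quantifiers in the prefix are vacuous. Hence
$\relb\models\theta$ if and only if $\bigwedge_\chi P_\chi$ is satisfiable,
that is, if and only if $\Gamma$ has a $k$-clique. The construction takes
time polynomial in $|\theta|+|B|$.
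\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Let $a\geq1$ bound the arity on $\Phi$. For $\phi\in\Phi$, obtain
$\theta_\phi$ from $\org(\phi)$ by giving every occurrence of an atom its
own relation symbol. This sentence is symbol-loose and normal, and it lies
in $\Phi$ because $\Phi$ is graph-like. Its hypergraphs $H(\psi)$ are those
of $\org(\phi)$, so their treewidth is unbounded as $\phi$ ranges over
$\Phi$. By Lemma~\ref{lemma:width}, the graphs $G(\psi)$ also have
unbounded treewidth. This remains true when $\psi$ is restricted to layers
of one suitable type $Q\in\{\exists,\forall\}$.

Let $U$ be the set of pairs $(k,\theta)$ such that $\theta$ is a
symbol-loose normal sentence of arity at most $a$ having a layer $\psi$ of
type $Q$ with a $k$-crossing in $G(\psi)$. This set is decidable, whether
or not $\Phi$ is. By Proposition~\ref{prop:crossing}, every $k$ has some
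$\phi\in\Phi$ with $(k,\theta_\phi)\in U$, which gives coverage. To compute
$r(k,\theta,\Gamma)$, find such a layer and crossing by exhaustive search
and apply Lemma~\ref{lemma:reduction}. Then $(U,r)$ is a slice reduction to
$\mc[\Phi]$ from $\case{\clique}$ if $Q=\exists$, and from
$\case{\coclique}$ if $Q=\forall$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Proof of Proposition~\ref{prop:crossing} without grid minors}
\label{app:crossing}

This appendix is only for the reader who prefers not to rely on the
Excluded Grid Theorem. The argument is that of Reed and Wood~\cite{RW}. As
we need no bounds, Ramsey's theorem can replace their use of degeneracy and
the Local Lemma. We also use Menger's theorem and the following elementary
fact (\cite{RS2}; see also~\cite[Chapter~11]{FG}).
\begin{quote}
If $s\geq1$ and $\tw(G)\geq4s$, then there is a set $W\subseteq V(G)$ such
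that, after deleting any at most $s$ vertices from $G$, some component
contains more than half of $W$.
\end{quote}

\begin{proof}
We may assume $k\geq2$. Choose $N$ so that every coloring of the pairs from
$[N]$ with $2^{k^4}$ colors has a monochromatic set of size $k^2$. Let
$\tw(G)\geq4kN$, and take $W$ as above for $s=kN$. Call a connected vertex
set \emph{heavy} if it contains more than half of $W$. Any two heavy sets
meet. The \emph{order} of a family of heavy sets is the least size of a set
meeting all its members. The family $\mathcal F_1$ of all heavy sets has
order greater than $kN$.

For $i=1,\ldots,k$, suppose that $\mathcal F_i$ has order at least
$(k-i+1)N$. Grow a connected set, one vertex at a time, inside a member of
$\mathcal F_i$. The order of the subfamily of $\mathcal F_i$ that it meets
starts at $0$, rises by at most $1$ per step, and would eventually reach
the order of $\mathcal F_i$. Stop when it equals $N$, and call the set
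$C_i$. The members of $\mathcal F_i$ that avoid $C_i$ form a family
$\mathcal F_{i+1}$ of order at least $(k-i)N$. By construction, the sets
$C_1,\ldots,C_k$ are disjoint.

Let $e=\{i,j\}$ be a pair from $[k]$. Any set of fewer than $N$ vertices
avoids a heavy set that meets $C_i$ and a heavy set that meets $C_j$, and
the union of these two is connected. By Menger's theorem, there are
disjoint paths $P_e^1,\ldots,P_e^N$ between $C_i$ and $C_j$.

Color each pair $x<y$ from $[N]$ by the set of those $(e,f)$ with $e\neq f$
for which $P_e^x$ meets $P_f^y$. After passing to a monochromatic set and
renumbering it in order, all pairs from $[k^2]$ have the same color. If
this color contains some $(e,f)$, put $S_i=P_e^i\cup P_f^{k+i}$. If it is
empty, choose distinct numbers $x(e)\in[k^2]$. The paths $P_e=P_e^{x(e)}$
are then disjoint, and we put $S_i=C_i\cup\bigcup_{j>i}P_{\{i,j\}}$.

In both cases the $S_i$ are connected and pairwise intersecting. They are
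assembled from two families of disjoint sets, with each member used once,
so no vertex lies in three of them.
\end{proof}

\end{document}
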